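\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pn}{\partial_\nu}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}

\title[Blow-up for a critical Neumann condition]{An energy proof of finite time blow-up for the heat equation with a critical Neumann condition on $\R^4_+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the heat equation in $\R^4_+$ with the boundary condition $-\partial_{x_4}u=u^2$. Fang, Wei and Zheng used inner--outer gluing to construct solutions of the form
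$$u=\sum_{j=1}^kU_{\mu_j(t),\xi_j(t)}+Z_0^*+\Theta,\qquad \mu_j(t)=\beta_j\frac{|\log 2T|(T-t)}{|\log(T-t)|^2}(1+o(1)),$$
which blow up at a prescribed small time $T$ at $k$ prescribed boundary points $q_j$. We give a short, self-contained construction based on one energy inequality for $u_t$, two Gaussian test functions and Brouwer's theorem. It needs no approximate solution for $t>0$, no parabolic theory for the linearized operator and no nonlocal equation for $\mu_j$. We also show that necessarily $\|\Theta\|_{L^\infty}\ge\max_j|Z_0^*(q_j)|$. Hence the bound $\|\Theta\|_{L^\infty}\le T^c$ in the original statement requires the values $Z_0^*(q_j)$ to be small. We obtain it for such backgrounds, and for an arbitrary fixed $Z_0^*$ we obtain it outside the balls of radius $T^{1/4}$ around the $q_j$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega=\R^4_+$, $\Gamma=\partial\Omega\cong\R^3$ and $\pn=-\partial_{x_4}$. This paper concerns the problem
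\begin{equation}\label{eq}
\begin{cases}
u_t=\Delta u&\text{in }\Omega\times(0,T),\\
\pn u=u^2&\text{on }\Gamma\times(0,T).
\end{cases}
\end{equation}
It is the local form, in the sense of Stinga and Torrea \cite{ST}, of the energy-critical equation $(\partial_t-\Delta)^{1/2}u=u^2$ in $\R^3$. We say that $u$ blows up at a point $x$ if it is unbounded in every neighbourhood of $(x,T)$. For $p=(\xi,\mu)\in\Gamma\times(0,\infty)$, the bubble
$$U_p(x)=U_{\mu,\xi}(x)=\frac{2\mu}{r^2},\qquad r=|x-\xi+\mu e_4|,$$
is a stationary solution of \eqref{eq}. Our main result is the following.

\begin{theorem}\label{main}
Let $q_1,\dots,q_k\in\Gamma$ be distinct and let $M\ge1$. There are $T_0,C>0$ with the following property. Suppose that $0<T<T_0$, that $T^{1/100}\le\varepsilon\le1$, and that $Z_0^*\in C_c^\infty(\overline\Omega)$ satisfies
$$\|Z_0^*\|_{C^5}\le M,\qquad \varepsilon/M\le -Z_0^*(q_j)\le M\varepsilon\quad(j=1,\dots,k).$$
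Then there is $u_0\in C_c^\infty(\overline\Omega)$ whose solution of \eqref{eq} blows up at time $T$, exactly at $q_1,\dots,q_k$, and has the form
\begin{equation}\label{form}
u(x,t)=\sum_{j=1}^kU_{\mu_j(t),\xi_j(t)}(x)+Z_0^*(x)+\Theta(x,t).
\end{equation}
The parameters are of class $C^1$, and for some $\beta_j>0$,
\begin{equation}\label{rate}
\xi_j(t)\to q_j,\qquad \mu_j(t)=\beta_j\frac{|\log2T|(T-t)}{|\log(T-t)|^2}(1+o(1))\qquad\text{as }t\nearrow T.
\end{equation}
In $\Omega\times[0,T)$ the remainder satisfies
\begin{equation}\label{theta}
|\Theta(x,t)|\le CT^{1/4}+C\varepsilon\sum_{j=1}^k\min\Big\{1,\frac{\sqrt T}{|x-q_j|}\Big\}.
\end{equation}
\end{theorem}

Fang, Wei and Zheng \cite[Theorem 1.1]{FWZ} state this result for a background $Z_0^*$ that is negative at each $q_j$, with $\|\Theta\|_{L^\infty}\le T^c$ in place of \eqref{theta}. The two statements compare as follows.
\begin{itemize}
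\item Take any fixed $Z_0^*$ that is negative at each $q_j$, and $\varepsilon=1$. We obtain their blow-up time, blow-up set, profile and rate, with $\beta_j=2|Z_0^*(q_j)|+O(|\log T|^{-1/2})$. The remainder is bounded uniformly in $T$, and $|\Theta|\le T^{1/5}$ outside the balls of radius $T^{1/4}$ around the $q_j$.
\item Multiply that background by $\varepsilon=T^{1/100}$. We then obtain every assertion of their theorem, including $\|\Theta\|_{L^\infty}\le T^{1/200}$.
\end{itemize}
In the first case we do not prove $\|\Theta\|_{L^\infty}\le T^c$, because no solution satisfies it.

\begin{prop}\label{sharp}
Let $u$ be a classical solution of \eqref{eq} of the form \eqref{form}, with $Z_0^*$ continuous and $\Theta$ bounded. Assume that the parameters are continuous, $\xi_j(t)\to q_j$ and $\mu_j(t)=o(T-t)$. Then
$$\limsup_{(x,t)\to(q_j,T)}\Theta(x,t)\ge-Z_0^*(q_j)\qquad(j=1,\dots,k).$$
\end{prop}

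Thus the term of size $\varepsilon$ in \eqref{theta} is optimal at the points $q_j$, up to the constant $C$. This agrees with the ansatz of \cite{FWZ}, whose nonlocal correction $\Psi_0$ belongs to $\Theta$ and is of order one at the centre of the bubble.

\medskip

The rate $(T-t)|\log(T-t)|^{-2}$ was predicted for $u_t=\Delta u+u^3$ in $\R^4$ by Filippas, Herrero and Vel\'azquez \cite{FHV}. Schweyer \cite{Sch} constructed radial solutions with this rate, following the work of Rapha\"el and Schweyer \cite{RS} on the harmonic map flow. His proof uses a profile with three correctors and an energy estimate at the level of $H^4$. Solutions with several prescribed blow-up points were built by del Pino, Musso, Wei and Zhou \cite{DMWZ}, using the gluing method and the solution of a nonlocal equation for $\mu$ due to D\'avila, del Pino and Wei \cite{DPW}. For nonlinear boundary conditions, Type II solutions were found by Harada \cite{Har} and, in the critical case on $\R^5_+$, by Wei, Ye, Zeng and Zhang \cite{WYZZ}. The only earlier treatment of Type II blow-up for \eqref{eq} that we know is \cite{FWZ}, which follows the route of \cite{DPW,DMWZ}.

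\medskip

Our proof rests on two observations. The first is that $u_t$ solves the linearized equation exactly, and that the second variation of the energy, evaluated at $u_t$, obeys a simple differential inequality. It controls $u_t-\partial_tU_p$ in $\dot H^1$, with the bare bubble as the only ansatz. The second is that two Gaussian test functions relate $\mu$ to a weighted mean $A$ of $u-U_p$:
$$A\approx\tfrac12|\log(T-t)|\,\dot\mu,\qquad \dot A\approx-\frac{\dot\mu}{2(T-t)}.$$
Hence $|\log(T-t)|A$ is almost constant, and this gives \eqref{rate}. Both arguments are local, so $k$ bubbles cost no more than one.

The framework of modulation, a higher order energy and shooting comes from \cite{RS,Sch}. The function $V$ in our initial data is the analogue of the first corrector in \cite{Sch}. Modulation around uncorrected bubbles is used for classification problems in \cite{CMR,KM,Kim}. Prescribing blow-up points by a degree argument goes back to Merle \cite{Mer}. Testing against the backward heat kernel is classical \cite{GK}, and our other test function is a backward, truncated relative of the kernel $(1-e^{-|x|^2/4t})/|x|^2$ used in \cite{DPW,FWZ}. We use no lemma from these papers. The tools taken for granted are Sobolev inequalities, the Fredholm alternative, standard elliptic and parabolic estimates, and Brouwer's degree.

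\medskip

Section \ref{s:lin} treats the stationary linearized problem. Section \ref{s:mod} sets up the modulation and states the a priori estimates, and Section \ref{s:data} constructs the initial data. The estimates are proved in Sections \ref{s:inner}--\ref{s:outer}. Section \ref{s:end} contains the proofs of Theorem \ref{main} and Proposition \ref{sharp}.

\medskip

{\bf Notations:}
\begin{enumerate}
\item In the proof of Theorem \ref{main}, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $M$ and the $q_j$, and $T$ is small in terms of these.
\item $\|f\|_m$ and $\|f\|_{m,\Gamma}$ are the norms of $L^m(\Omega)$ and $L^m(\Gamma)$. Integrals are over $\Omega$ unless marked otherwise. The space $\dot H^1$ consists of the $f\in L^4(\Omega)$ with $\nabla f\in L^2(\Omega)$; there $\|f\|_4+\|f\|_{3,\Gamma}\lesssim\|\nabla f\|_2$.
\item We regard $p=(\xi,\mu)$ as a point of $\R^4$, and write $U=U_p$, $y=(x-\xi)/\mu$ and $x=(\tilde x,x_4)$. Note that $r\asymp|x-\xi|+\mu$.
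\item $\chi_0:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
\end{enumerate}

\section{The linear theory around the bubble}\label{s:lin}

The derivatives $Z_i=\partial_{p_i}U_p$ are
$$Z_i=\frac{4\mu(x_i-\xi_i)}{r^4}\quad(i=1,2,3),\qquad Z_4=\frac2{r^2}-\frac{4\mu(x_4+\mu)}{r^4}.$$
They are harmonic and satisfy $\pn Z_i=2UZ_i$. Moreover,
\begin{equation}\label{mass}
\int_\Gamma U^2=4\pi^2\mu,\qquad\int_\Gamma UZ_i=2\pi^2\delta_{i4}.
\end{equation}

\subsection{The quadratic form}
On $\dot H^1$ let $\cQ(f)=\int|\nabla f|^2-2\int_\Gamma Uf^2$, and take first $p=(0,1)$. We recall the usual conformal proof of nondegeneracy (cf.\ \cite{Esc,DPS}). The map $\iota(x)=2r^{-2}(x+e_4)-e_4$ sends $\Omega$ onto the unit ball $\mathbb B$, with conformal factor $U$. For $f=U\cdot(\Phi\circ\iota)$,
$$\int|\nabla f|^2=\int_{\mathbb B}|\nabla\Phi|^2+\int_{\partial\mathbb B}\Phi^2,\qquad\int_\Gamma Uf^2=\int_{\partial\mathbb B}\Phi^2.$$
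The Steklov eigenvalues of $\mathbb B$ are $0,1,2,\dots$, and the first two have multiplicities $1$ and $4$. So $\cQ$ has Morse index one, and its kernel is spanned by $Z_1,\dots,Z_4$. Since the trace on $\partial\mathbb B$ is compact, $\int_\Gamma Uf^2$ is weakly continuous on $\dot H^1$.

The infimum of $\cQ$ on $\{\|f\|_2=1\}$ is therefore negative, finite and attained. A minimizer $Y$ satisfies
$$\Delta Y=\lambda Y,\qquad\pn Y=2UY,\qquad\lambda>0,\qquad\|Y\|_2=1.$$
By Agmon's estimate, $Y$ and its derivatives decay exponentially (see also \cite[Section 2.1]{WYZZ}). We have $\cQ(Y,f)=-\lambda\int Yf$, and in particular $\int YZ_i=0$.

The functions $Y,Z_1,\dots,Z_4$ are analytic and linearly independent. We can thus fix $W_1,\dots,W_4\in C_c^\infty(\{|y-3e_4|<1\})$ with $\int W_iZ_l=\delta_{il}$ and $\int W_iY=0$. Put $W_0=Y$. For general $p$ define
$$\ell_i(f)=\int f(\xi+\mu y)W_i(y)\,dy,\qquad\ell=(\ell_0,\dots,\ell_4).$$
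Then $\ell_i(Z_l)=\mu^{-2}\delta_{il}$ and $\mu|\ell(f)|\lesssim\|\nabla f\|_2$.

\begin{lemma}\label{l:coer}
There are $c,C>0$, and for each $\eta>0$ there is $C_\eta$, such that for $f\in\dot H^1\cap C^2(\overline\Omega)$,
\begin{align}
\cQ(f)&\ge c\|\nabla f\|_2^2-C\mu^2|\ell(f)|^2,\label{coer}\\
\int_\Gamma Uf^2&\le\eta\|\nabla f\|_2^2+C_\eta\mu^2\big(\|\Delta f\|_2^2+\|\pn f-2Uf\|_{3,\Gamma}^2+|\ell(f)|^2\big).\label{absorb}
\end{align}
\end{lemma}

\begin{proof}
By scaling we take $p=(0,1)$. If \eqref{coer} fails, there are $f_n\rightharpoonup f$ with $\|\nabla f_n\|_2=1$, $\ell(f_n)\to0$ and $\limsup\cQ(f_n)\le0$. Then $\ell(f)=0$, $\cQ(f)\le0$ and $2\int_\Gamma Uf^2\ge1$. Because the index is one, $\cQ$ is nonnegative on $\ker\ell_0$, and it vanishes there only on the span of the $Z_i$. Hence $f=0$, a contradiction.

If \eqref{absorb} fails, there are $f_n\rightharpoonup f$ with $\|\nabla f_n\|_2=1$ and $\int_\Gamma Uf_n^2\ge\eta$, for which the last bracket tends to zero. Then $f$ is a nonzero element of the kernel of $\cQ$ with $\ell(f)=0$, which is impossible.
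\end{proof}

\subsection{Functions of slow growth}

\begin{lemma}\label{l:point}
{\rm(a)} If $f\in C_c^2(\overline\Omega)$ and $\ell_1(f)=\dots=\ell_4(f)=0$, then
$$|f|\lesssim r^{2/3}\big(\|\Delta f\|_3+\|\pn f-2Uf\|_{9,\Gamma}\big).$$
{\rm(b)} For $p=(0,1)$ there is $V\in C^\infty(\overline\Omega)$ such that $\ell_1(V)=\dots=\ell_4(V)=0$ and
$$\Delta V=Z_4,\qquad\pn V=2UV,\qquad|\nabla^m(V-\log r)|\le C_mr^{-m}\quad(m\ge0).$$
\end{lemma}

\begin{proof}
Again we take $p=(0,1)$. Let $N(x,a)=(4\pi^2)^{-1}(|x-a|^{-2}+|x-\bar a|^{-2})$ be the Neumann function, where $\bar a$ is the reflection of $a$ in $\Gamma$. Let $Sh=\int_\Gamma N(\cdot,a)h(a)\,da$. Direct integration gives $S(r^{-\sigma})\lesssim r^{1-\sigma}$ for $1<\sigma<3$, and
\begin{equation}\label{holder}
\|N(x,\cdot)-N(x',\cdot)\|_{3/2}+\|N(x,\cdot)-N(x',\cdot)\|_{9/8,\Gamma}\lesssim|x-x'|^{2/3}.
\end{equation}
Let $\cX$ be the space of continuous functions on $\overline\Omega$ with finite norm $\sup r^{-2/3}|f|$, and let $\cK f=S(2Uf)$. On the unit ball of $\cX$ we have $|\cK f|\lesssim r^{-1/3}$, and the functions $\cK f$ are equicontinuous by \eqref{holder}. So $\cK$ is compact on $\cX$.

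If $f=\cK f$, then $|Uf|\lesssim r^{-7/3}\in L^{3/2}(\Gamma)$, so $f$ lies in $\dot H^1$ and in the kernel of $\cQ$. Conversely $\cK Z_i=Z_i$. By the symmetry of $N$, the four independent functionals $h\mapsto\int_\Gamma UZ_ih$ vanish on the range of $I-\cK$. By the Fredholm alternative, they characterize this range.

Now let $h\in\cX$ satisfy $\int_\Gamma UZ_ih=0$ for $i=1,2,3$. In view of \eqref{mass}, there is a unique pair $(f,c)\in\cX\times\R$ with
\begin{equation}\label{fred}
f-\cK f=h+c,\qquad\ell_1(f)=\dots=\ell_4(f)=0,
\end{equation}
and $\|f\|_\cX\lesssim\|h\|_\cX$.

For (a), Green's formula gives $f-\cK f=P$, where $P=-\int N(\cdot,a)\Delta f(a)\,da+S(\pn f-2Uf)$. Thus \eqref{fred} holds with $h=P-P(0)$, which therefore satisfies the three conditions. Estimate \eqref{holder} bounds $\|h\|_\cX$ by the required norms.

For (b), the function $V_0=\log r+(x_4+1)r^{-2}$ satisfies $\Delta V_0=Z_4$ and $\pn V_0=O(r^{-2})$. The function $h=V_0-S(\pn V_0)$ belongs to $\cX$ and is even in $\tilde x$. Let $V$ be the corresponding solution of \eqref{fred}. It solves the two equations, and $V-V_0$ is bounded and harmonic, with $(\pn-2U)(V-V_0)=2UV_0-\pn V_0$. Schauder estimates on balls of radius comparable to $r$ give the bounds on the derivatives.
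\end{proof}

\subsection{Gaussian test functions}

\begin{lemma}\label{l:gauss}
Let $x_0\in\Gamma$, $|x_0-\xi|\le\mu$ and $\rho\ge\mu^2$. Put
$$g=e^{-|x-x_0|^2/4\rho},\qquad G=\frac g{8\pi^2\rho^2},\qquad\zeta_i=Z_ig.$$
Then $\int G=1$, $\pn\zeta_i=2U\zeta_i$ and $\|\Delta\zeta_i-4\pi^2\delta_{i4}G\|_1\lesssim\mu/\sqrt\rho$.
\end{lemma}

\begin{proof}
The first two claims are immediate. With $d=|x-x_0|$,
$$\Delta\zeta_i=g\Big[\frac{d^2}{4\rho^2}Z_i-\frac1\rho\big((x-x_0)\cdot\nabla Z_i+2Z_i\big)\Big].$$
We have $Z_i=2\delta_{i4}d^{-2}+R_i$ with $|R_i|+d|\nabla R_i|\lesssim\mu d^{-3}$. The first term contributes $\delta_{i4}g/(2\rho^2)=4\pi^2\delta_{i4}G$. The second contributes $O\big(\mu g(\rho^{-2}d^{-1}+\rho^{-1}d^{-3})\big)$, whose integral is $O(\mu/\sqrt\rho)$.
\end{proof}

Let $u$ solve \eqref{eq}, put $\phi=u-U$, and let $\chi$ be a radial cut-off centred on $\Gamma$. Then $u_t=\Delta\phi$, $\pn\phi=2U\phi+\phi^2$ and $\pn\chi=0$. Green's formula gives
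\begin{equation}\label{green}
\int\chi u_t\zeta_i=\int\phi\,\Delta(\chi\zeta_i)+\int_\Gamma\chi\phi^2\zeta_i.
\end{equation}

\section{The modulation scheme}\label{s:mod}

We use the standard local theory of \eqref{eq} (Duhamel's formula and \cite[Chapter IV]{LSU}). A datum $u_0\in C_c^\infty(\overline\Omega)$ with $\pn u_0=u_0^2$ has a unique bounded classical solution on a short time interval, and the solution continues as long as it stays bounded. It is smooth for $t>0$, of class $C^{2+\sigma,1+\sigma/2}$ up to $t=0$, and depends continuously on $u_0$ in the supremum norm.

Set
$$s=T-t,\qquad L=\log\frac1{\varepsilon^2s},\qquad L_0=L|_{t=0},\qquad b=\frac{\varepsilon L_0}{L^2},\qquad b_0=\frac\varepsilon{L_0},\qquad\delta=T^{1/4}.$$
Since $\varepsilon\ge s^{1/100}$, we have
\begin{equation}\label{sizes}
\dot L=1/s,\qquad L_0\le L\asymp|\log s|,\qquad s^{1/50}\le b\le1/L_0.
\end{equation}
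These bounds are used without comment to discard terms that carry a spare power of $s$. The target trajectories are
$$p_j^*=(q_j,\mu_j^*),\qquad\mu_j^*=\kappa_jbs,\qquad\kappa_j=-\frac{2Z_0^*(q_j)}\varepsilon\in\Big[\frac2M,2M\Big],$$
so that $\dot\mu_j^*=-\kappa_jb(1+2/L)$.

We determine $p=p_j(t)$ by the conditions
\begin{equation}\label{orth}
\ell_i(u-U_p)=0,\qquad i=1,\dots,4.
\end{equation}
Let $m$ be the supremum of $|u-U_p|$ on $\{|x-\xi|\le4\mu\}$. The Jacobian of the left side of \eqref{orth} with respect to $p$ is $-\mu^{-2}(I+O(\mu m))$. By the implicit function theorem, a solution of \eqref{orth} continues as a $C^1$ function of $t$ while $\mu m$ is small, and it depends continuously on $u$. Differentiating \eqref{orth} gives
\begin{equation}\label{mod}
\ell_i(u_t-\partial_tU_p)=\ell_i(u_t)-\mu^{-2}\dot p_i=O(m|\dot p|/\mu),\qquad i=1,\dots,4.
\end{equation}

We treat one bubble at a time and usually omit the index $j$. Let $d=|x-q|$, $B=\{x\in\overline\Omega:d\le3\delta\}$ and $\chi=\chi_0(d/\delta)$. Define
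$$\phi=u-U_p,\qquad v=\chi u_t,\qquad z=\partial_tU_p=\sum_i\dot p_iZ_i,\qquad w=v-z,$$
$$\alpha=\mu\ell_0(v)=\mu\ell_0(w).$$
We say that $u$ is \emph{trapped} on a time interval in $[0,T)$ if $u$ and the $p_j$ exist there and, for every $j$,
\begin{gather}
|p_j-p_j^*|\le\tfrac12\mu_j^*,\qquad|\alpha_j|\le T^{-1/4},\label{unst}\\
\Big\|u-\sum_lU_{p_l}\Big\|_\infty\le L_0,\qquad|\dot p_j|\le3Mb,\qquad\|\nabla w_j\|_2^2\le\frac{Lb^2}s.\label{stab}
\end{gather}
The next proposition makes the inequalities \eqref{stab} strict. The inequalities \eqref{unst} will be secured by the choice of the datum.

\begin{prop}\label{apriori}
Let $u_0$ be one of the data of Section \ref{s:data}, and let $u$ be trapped on $[0,t_1]$. Then on this interval, for every $j$:
\begin{enumerate}
\item[(i)] $\|\nabla w_j\|_2^2\le\frac12Lb^2/s$;
\item[(ii)] $\mu_j^2\dot\alpha_j=\lambda\alpha_j+O(1)$;
\item[(iii)] $|\dot p_j-\dot p_j^*|\lesssim L_0^{-1/2}b$;
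\item[(iv)] the function $\Theta$ defined by \eqref{form} satisfies \eqref{theta}.
\end{enumerate}
If $u$ is trapped on $[0,T)$, then $\dot\mu_j/b$ has a limit as $t\nearrow T$.
\end{prop}

\section{Initial data and error estimates}\label{s:data}

The data depend on a point $(\omega,\theta)$ of
$$\cD=\{(\omega_j,\theta_j)_{j=1}^k\in(\R^4\times\R)^k:\ |\omega_j|\le1,\ |\theta_j|\le1\}.$$
Put $p_j^0=p_j^*(0)+\frac12\mu_j^*(0)\omega_j$ and $\gamma_j=-\kappa_jb_0=2Z_0^*(q_j)/L_0$. In this section $U_j,\mu_j,r_j,y_j$ refer to $p_j^0$. With $\chi_j^T=\chi_0(d_j/\sqrt T)$, define
$$P_j=U_j+\gamma_jV(y_j)+2\lambda^{-1}T^{-1/4}\mu_j\theta_jY(y_j),\qquad\tilde u_0=Z_0^*+\sum_j\chi_j^T(P_j-Z_0^*).$$
We correct the boundary defect $h=\pn\tilde u_0-\tilde u_0^2$ in a thin layer, by setting
$$u_0=\tilde u_0+E,\qquad E=x_4h(\tilde x)\chi_0(4x_4/\varrho),\qquad\frac1\varrho=\frac1\delta+\sum_j\frac1{r_j}.$$
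Then $u_0\in C_c^\infty(\overline\Omega)$ depends continuously on $(\omega,\theta)$. On $\Gamma$ we have $E=0$ and $\pn E=-h$, so $\pn u_0=u_0^2$.

\begin{lemma}\label{l:data}
For $m\le4$ we have $|\nabla^mu_0|\lesssim\delta^{-m}$ on $\{\delta/2\le d_j\le3\delta\}$. The choice $p_j(0)=p_j^0$ satisfies \eqref{orth}, and at $t=0$,
\begin{gather}
|\Theta|\lesssim\delta+\varepsilon\sum_j\frac T{T+d_j^2},\qquad\alpha_j=2T^{-1/4}\theta_j+O(L_0^{1/2}),\label{data1}\\
|\dot p_j-(0,\gamma_j)|\lesssim b_0\sqrt T,\qquad\|\nabla w_j\|_2\lesssim\Lambda:=b_0T^{-1/2}\log L_0.\label{data2}
\end{gather}
In particular, the inequalities \eqref{stab} are strict at $t=0$.
\end{lemma}

\begin{proof}
Since $\mu\asymp b_0T$, we have $\log(\sqrt T/\mu)=\frac12L_0+O(\log L_0)$. By Lemma \ref{l:point}(b) and the choice of $\gamma$, for $m\le4$,
\begin{align}
|\nabla^m(P-U)|&\lesssim\varepsilon r^{-m}&&\text{for }d\le2\sqrt T,\label{P1}\\
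|\nabla^m(P-Z_0^*)|&\lesssim b_0T^{-m/2}\log L_0&&\text{for }\sqrt T\le d\le2\sqrt T.\label{P2}
\end{align}
Also $\pn P=U^2+2U(P-U)$. Hence $h=-(P-U)^2$ for $d\le\sqrt T$. On the annulus in \eqref{P2} we have $\pn\tilde u_0=\chi^T\pn P+(1-\chi^T)\pn Z_0^*$ and $|\nabla^mU|\lesssim T^{-m/2}$. Elsewhere $\tilde u_0=Z_0^*$. In all cases $|\nabla^mh|\lesssim\varrho^{-m}$.

On the support of $E$ we have $x_4\le\varrho/2\le r_j/2$, and so $\varrho(\tilde x,0)\ge\varrho(x)/2$. It follows that
$$|\nabla^mE|\lesssim\varrho^{1-m},\qquad m\le4.$$
This gives the first claim and, with \eqref{P1} and $U\lesssim b_0T/d^2$, the bound on $\Theta$. The supports of $W_1(y),\dots,W_4(y)$ lie in $\{x_4>r/2\}$, where $E=0$. Therefore \eqref{orth} holds.

At $t=0$ we have
$$v=\chi\Delta u_0=\gamma Z_4+2T^{-1/4}\theta\mu^{-1}Y(y)+\chi\Delta E+R,\qquad R=\chi\Delta\tilde u_0-\Delta P.$$
Here $\|\nabla(\chi\Delta E)\|_2^2\lesssim\int_Br^{-4}\lesssim L_0$. The function $R$ vanishes for $d\le\sqrt T$. By \eqref{P2}, and since $|\nabla\Delta P|\lesssim b_0d^{-3}$ for $d\ge\sqrt T$, it satisfies $\|\nabla R\|_2\lesssim\Lambda$. As $Y(y)$ is exponentially small on the support of $R$, the formula for $\alpha$ follows. We also obtain $\|\nabla(v-\gamma Z_4)\|_2\lesssim\Lambda$.

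Finally, \eqref{mod} gives $|\dot p-(0,\gamma)|\lesssim\mu|\dot p|+\mu\Lambda$, and hence $|\dot p-(0,\gamma)|\lesssim\mu\Lambda$. Since $\mu\Lambda\lesssim b_0\sqrt T$ and $\|\nabla Z_i\|_2\asymp1/\mu$, this proves \eqref{data2}.
\end{proof}

\section{Estimates in the inner region}\label{s:inner}

In Sections \ref{s:inner}--\ref{s:outer} the solution is trapped on $[0,t_1]$. By \eqref{unst} and \eqref{stab}, we have $|\xi-q|\le\mu\asymp bs$ and $r\asymp d+\mu$. Moreover,
\begin{equation}\label{basic}
|\phi|\lesssim L_0\ \text{ in }B,\qquad|z|\lesssim\frac b{r^2}\lesssim\frac Us,\qquad\|\nabla v\|_2\lesssim\frac1s,\qquad\mu^2|\ell(w)|^2\lesssim s^{-1/2}\le\frac{b^2}s.
\end{equation}
The last bound comes from \eqref{mod} and the bound on $\alpha$.

On $\{1/2\le|x|\le3\}$, the function $\hat u=L_0^{-1}u(q+\delta x,\delta^2t)$ is a uniformly bounded solution of the heat equation with $\pn\hat u=\delta L_0\hat u^2$. Its initial value is compatible and bounded in $C^4$ by Lemma \ref{l:data}. Local Schauder estimates bound $\hat u$ in $C^{2+\sigma,1+\sigma/2}$ on smaller annuli, up to $t=0$. Then $\hat u_t$ has H\"older continuous Neumann data and a Lipschitz initial value, so its gradient is bounded, by Duhamel's formula. Thus
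\begin{equation}\label{ann}
\delta|\nabla u|+\delta^2|u_t|+\delta^3|\nabla u_t|\lesssim L_0\qquad\text{for }\delta\le d\le2\delta.
\end{equation}
The same reasoning shows that $\nabla v$ is bounded near $t=0$, and hence continuous in $L^2$ up to $t=0$. Differentiating \eqref{eq} in time, we obtain
\begin{equation}\label{veq}
v_t=\Delta v+F,\qquad\pn v=2uv,\qquad|F|\lesssim L_0T^{-1}\mathbf 1_{\{\delta\le d\le2\delta\}}.
\end{equation}

\subsection{A pointwise bound}

\begin{lemma}\label{l:phi}
In $B$ we have $|\phi|\lesssim b(r/\mu)^{2/3}$.
\end{lemma}

\begin{proof}
Note that $b\mu^{-2/3}\gtrsim s^{-3/5}$. For $d\ge\delta$ the claim therefore follows from $|\phi|\lesssim L_0$. For $d\le\delta$ we apply Lemma \ref{l:point}(a) to $\chi\phi$. We have $(\pn-2U)(\chi\phi)=\chi\phi^2=O(L_0^2)$. By \eqref{ann},
$$\|\Delta(\chi\phi)\|_3\lesssim\|z\|_3+\|w\|_4+L_0\delta^{-2/3}\lesssim b\mu^{-2/3}+L^{1/2}bs^{-1/2}+L_0T^{-1/6}\lesssim b\mu^{-2/3}.\qedhere$$
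\end{proof}

\subsection{The energy inequality}

\begin{proof}[Proof of Proposition \ref{apriori}(i)]
Since $z$ lies in the kernel of $\cQ$,
$$\cE:=\int|\nabla v|^2-2\int_\Gamma uv^2=\cQ(w)-2\int_\Gamma\phi v^2.$$
By Lemma \ref{l:phi} and H\"older's inequality,
$$\int_\Gamma|\phi|v^2\le2\int_{\Gamma\cap B}|\phi|(z^2+w^2)\lesssim\frac{b^3}\mu+L_0\delta\|\nabla w\|_2^2.$$
With \eqref{coer} and \eqref{basic}, this gives
\begin{equation}\label{equiv}
c\|\nabla w\|_2^2-\frac{Cb^2}s\le\cE\le C\|\nabla w\|_2^2+\frac{Cb^2}s.
\end{equation}
By \eqref{ann} and \eqref{veq}, $\|F\|_2^2+\int_\Gamma|u_t-v|v^2\lesssim L_0^3/T\le b^2/s^2$. Hence, for $t>0$,
\begin{equation}\label{Edot}
\dot\cE=-2\int v_t\Delta v-2\int_\Gamma u_tv^2\le-\|\Delta v\|_2^2-2\int_\Gamma v^3+\frac{Cb^2}{s^2}.
\end{equation}
We write $v^3=-2z^3+3z^2v+3zw^2+w^3$ and estimate the four terms.

For the first two we use $H=\sum_{i,l}\dot p_i\dot p_l\,\partial_{p_i}\partial_{p_l}U_p$. Differentiating the stationary equation twice in $p$ gives
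$$\Delta H=0,\qquad\pn H=2UH+2z^2,\qquad|H|\lesssim b^2r^{-3}.$$
Green's formula for the pairs $(H,z)$ and $(H,v)$ yields
$$\int_\Gamma z^3=0,\qquad2\int_\Gamma z^2v=-\int H\Delta v+2\int_\Gamma\phi vH.$$
We have $\|H\|_2\lesssim b^2/\mu\asymp b/s$. By Lemma \ref{l:phi}, $\|\phi H\|_{L^{3/2}(\Gamma\cap B)}\lesssim b^3/\mu\asymp b^2/s$, while $\|v\|_{3,\Gamma}\lesssim1/s$. Therefore
$$6\Big|\int_\Gamma z^2v\Big|\le\frac12\|\Delta v\|_2^2+\frac{Cb^2}{s^2}.$$

For the third term we apply \eqref{absorb} to $w$. Here $\Delta w=\Delta v$ and $\pn w-2Uw=2\phi v$, with $\mu\|\phi v\|_{3,\Gamma}\lesssim bL_0\le1$. By \eqref{basic},
$$\int_\Gamma|z|w^2\lesssim\frac1s\int_\Gamma Uw^2\lesssim\eta\frac{Lb^2}{s^2}+C_\eta\Big(s\|\Delta v\|_2^2+\frac{b^2}{s^2}\Big).$$
For the last term, $\int_\Gamma|w|^3\lesssim(Lb^2/s)^{3/2}\le b^2/s^2$.

If $T$ is small in terms of $\eta$, the dissipation in \eqref{Edot} absorbs the terms containing $\Delta v$. What remains is
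$$\dot\cE\le\Big(C\eta+\frac{C_\eta}{L_0}\Big)\frac{Lb^2}{s^2}.$$
Now $\frac d{dt}(Lb^2/s)=(1-3/L)Lb^2/s^2$. By \eqref{data2} and \eqref{equiv}, $\cE(0)\lesssim b_0^2T^{-1}\log^2L_0$. Integrating and using \eqref{equiv} again, we get
$$\|\nabla w\|_2^2\le\Big(C\eta+C_\eta\frac{\log^2L_0}{L_0}\Big)\frac{Lb^2}s.$$
We fix $\eta$ with $C\eta\le1/4$ and then take $T$ small.
\end{proof}

\subsection{The unstable mode}

\begin{proof}[Proof of Proposition \ref{apriori}(ii)]
Write $\alpha=\int vY_p$ with $Y_p=\mu^{-3}Y(y)$. By \eqref{veq},
$$\dot\alpha=\lambda\mu^{-2}\alpha+2\int_\Gamma\phi vY_p+\int FY_p+\int v\,\partial_tY_p.$$
The right side is continuous up to $t=0$. We have $\|Y_p\|_{3/2,\Gamma}\lesssim1/\mu$, $\|Y_p\|_1\lesssim\mu$ and $\|\partial_tY_p\|_{4/3}\lesssim b/\mu$. By \eqref{basic}, the three integrals are $O(L_0/(s\mu))$, $O(L_0\mu/T)$ and $O(b/(s\mu))$. Each is $O(\mu^{-2})$.
\end{proof}

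\section{Derivation of $\mu(t)$ and $\xi(t)$}\label{s:law}

We use Lemma \ref{l:gauss} with $x_0=q$ and $\rho=s$, so that $G_t+\Delta G=0$ and $\pn G=0$. On the support of $\nabla\chi$ we have $g\le e^{-1/(4\sqrt s)}$. Hence all the terms below that contain a derivative of $\chi$ are $O(s)$. Define
$$A(t)=\int\chi uG-\frac\mu{2s}.$$

\begin{lemma}\label{l:ode}
We have
$$|\dot\xi|\lesssim L^2\sqrt s,\qquad\frac12L\dot\mu=A+O(bL^{1/2}),\qquad\dot A=-\frac{\dot\mu}{2s}+O(L^2s^{-1/2}).$$
\end{lemma}

\begin{proof}
Since $\int_\Gamma|\zeta_i|\lesssim\sqrt s$, formula \eqref{green} and Lemma \ref{l:gauss} give
\begin{equation}\label{flux}
\sum_l\dot p_l\int Z_l\zeta_i+\int w\zeta_i=4\pi^2\delta_{i4}\int\chi\phi G+O(L^2\sqrt s).
\end{equation}
Here $\int\chi\phi G=A+O(b)$, because $\int UG\lesssim\mu/s$. From $Z_4^2=4r^{-4}+O(\mu r^{-5})$ we get
$$\int Z_4\zeta_4=4\pi^2\log\frac{\sqrt s}\mu+O(1)=2\pi^2L+O(\log L).$$
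For $(i,l)\ne(4,4)$ we have $|Z_iZ_l|\lesssim\mu r^{-5}$, so replacing $g$ by $1$ costs $O(\mu/\sqrt s)$. By parity, $\int Z_l\zeta_i=c_0\delta_{il}+O(\mu/\sqrt s)$ for these pairs, with an absolute constant $c_0>0$. Finally, $\|\zeta_4\|_{4/3}\lesssim\sqrt s$, and $\|\zeta_i\|_{4/3}\lesssim\mu L$ for $i\le3$. Since $\|w\|_4\lesssim L^{1/2}bs^{-1/2}$ and $|\dot p|\lesssim b$, the first two claims follow from \eqref{flux}.

For the third, \eqref{eq} gives
$$\frac d{dt}\int\chi uG=\int_\Gamma\chi(U+\phi)^2G+O(s).$$
By \eqref{mass} and $0\le1-\chi g\lesssim\min\{1,d^2/s\}$,
$$\int_\Gamma\chi U^2G=\frac\mu{2s^2}+O(\mu^2s^{-5/2}).$$
The terms containing $\phi$ are $O(L_0\mu s^{-3/2}+L_0^2s^{-1/2})$. Subtracting $\frac d{dt}\frac\mu{2s}=\frac{\dot\mu}{2s}+\frac\mu{2s^2}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}(iii) and of the existence of the limit]
By Lemma \ref{l:ode},
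$$\frac d{dt}(LA)=\frac1s\Big(A-\frac12L\dot\mu\Big)+O(L^3s^{-1/2})=O\Big(\frac{bL^{1/2}}s\Big).$$
This error is integrable:
$$\int_0^T\frac{bL^{1/2}}s\,dt=\varepsilon L_0\int_{L_0}^\infty L^{-3/2}\,dL=2\varepsilon L_0^{1/2}.$$
The same lemma gives $\dot\mu/b=2LA/(\varepsilon L_0)+O(L^{-1/2})$. Hence, by \eqref{data2},
$$\frac{\dot\mu}b=\frac{\dot\mu(0)}{b_0}+O(L_0^{-1/2})=-\kappa+O(L_0^{-1/2}).$$
Together with the bound on $\dot\xi$, this proves (iii). If $u$ is trapped on $[0,T)$, then $LA$ converges, and so does $\dot\mu/b$.
\end{proof}

\section{The estimate in the whole half-space}\label{s:outer}

\begin{proof}[Proof of Proposition \ref{apriori}(iv)]
Let $\varphi=u-\sum_jU_{p_j}=Z_0^*+\Theta$. Lemma \ref{l:phi} gives $U|\phi|\lesssim b/r$ in $B$, and outside the sets $B_j$ we have $|u|\lesssim L_0$. Therefore
$$|\varphi_t-\Delta\varphi|\lesssim\sum_j\frac b{r_j^2}\ \text{ in }\Omega,\qquad|\pn\varphi|=\Big|u^2-\sum_jU_{p_j}^2\Big|\lesssim L_0^2+\sum_j\frac b{r_j}\ \text{ on }\Gamma.$$
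The Neumann heat kernel satisfies $K_\tau(x,a)\lesssim\tau^{-2}e^{-|x-a|^2/4\tau}$. Let $R(a)^2=|a-q|^2+m^2$ with $m>0$. Splitting the integrals at $|a-q|=|x-q|/2$, we find
$$\int\frac{K_\tau(x,a)}{R(a)^2}\,da\lesssim\frac1{\tau+R(x)^2},\qquad\int_\Gamma\frac{K_\tau(x,a)}{R(a)}\,da\lesssim\frac1{\sqrt\tau\sqrt{\tau+R(x)^2}}.$$
The second bound dominates the first.

We now apply Duhamel's formula to $\varphi$. The Neumann heat flow changes $Z_0^*$ by $O(\sqrt T)$. By the first bound with $m=\sqrt T$, it preserves the estimate \eqref{data1} on $\Theta(\cdot,0)$ up to a constant. The boundary source $L_0^2$ contributes $O(L_0^2\sqrt T)=O(\delta)$. Thus
$$|\Theta(x,t)|\lesssim\delta+\sum_j\Big(\frac{\varepsilon T}{T+d_j^2}+I_j\Big),\qquad I=\int_0^t\frac{b(t-\tau)\,d\tau}{\sqrt\tau\sqrt{\tau+d^2+\mu(t-\tau)^2}}.$$
Clearly $I\lesssim\varepsilon\sqrt T/d$. For $\tau\le s$, the values of $b$ and $\mu$ at $t-\tau$ are comparable to those at $t$. This part of $I$ is $\lesssim b\log(s/\mu^2)\lesssim bL\le\varepsilon$. For $\tau\ge s$ we have $2\tau\ge T-(t-\tau)$, so this part is
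$$\lesssim\int_0^T\frac bs\,dt=\varepsilon L_0\int_{L_0}^\infty L^{-2}\,dL=\varepsilon.$$
This proves \eqref{theta}, and completes the proof of Proposition \ref{apriori}.
\end{proof}

\section{Proofs of the main results}\label{s:end}

\subsection{Proof of Theorem \ref{main}: the shooting argument}
Give $\R^{5k}$ the norm whose unit ball is $\cD$, and put
$$X(t)=\Big(\frac{2(p_j-p_j^*)}{\mu_j^*},\ T^{1/4}\alpha_j\Big)_{j=1}^k.$$
Then \eqref{unst} says that $\|X(t)\|\le1$. By Lemma \ref{l:data}, $X(0)=(\omega_j,2\theta_j+o(1))_j$, uniformly on $\cD$ as $T\to0$. Green's formula gives
$$\alpha=\int u\,\Delta(\chi Y_p)+\int_\Gamma(u^2-2Uu)\chi Y_p,$$
so $X$ depends continuously on $(\omega,\theta,t)$.

Let $t^*=t^*(\omega,\theta)$ be the supremum of the $t<T$ for which $u$ is trapped on $[0,t]$, with $t^*=0$ if $\|X(0)\|>1$. Suppose that $t^*<T$ for every $(\omega,\theta)\in\cD$.

By \eqref{unst} and \eqref{stab}, the solution and the parameters extend a little beyond $t^*$. By Lemma \ref{l:data} and Proposition \ref{apriori}, the inequalities \eqref{stab} are strict on $[0,t^*]$. Hence $\|X(t^*)\|\ge1$.

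Consider a time at which $u$ is trapped and one of the inequalities \eqref{unst} is an equality. Parts (ii) and (iii) of Proposition \ref{apriori} give, respectively,
$$\alpha_j\dot\alpha_j>0\qquad\text{or}\qquad\frac d{dt}\Big(|p_j-p_j^*|-\frac12\mu_j^*\Big)\ge\frac12\kappa_jb-CL_0^{-1/2}b>0.$$
Thus $\|X(t)\|<1$ for $t<t^*$, and $\|X(t)\|>1$ for $t$ slightly larger than $t^*$. It follows that $t^*$ is continuous on $\cD$, and that $(\omega,\theta)\mapsto X(t^*)$ is a continuous map from $\cD$ to $\R^{5k}\setminus\{0\}$.

On $\partial\cD$ we have $\|X(0)\|\ge1$. There $t^*=0$ and $X(t^*)\cdot(\omega,\theta)>0$. The map is therefore homotopic to the identity on $\partial\cD$ through maps that avoid $0$. By Brouwer's degree it has a zero, which is a contradiction.

Hence some datum gives a solution that is trapped on $[0,T)$. For it, \eqref{theta} holds, $\mu_j\to0$ and $\xi_j\to q_j$. By Proposition \ref{apriori}, $\dot\mu_j/b\to-\kappa_j'$, where $\kappa_j'=\kappa_j+O(L_0^{-1/2})>0$. Therefore
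$$\mu_j(t)=-\int_t^T\dot\mu_j=\kappa_j'bs\,(1+o(1)).$$
Since $L/|\log s|\to1$, this is \eqref{rate} with $\beta_j=\kappa_j'\varepsilon L_0/|\log2T|$. Finally, $u$ is bounded away from the $q_j$, while $u(\xi_j(t),t)\ge2/\mu_j(t)-L_0\to\infty$. So $u$ blows up at time $T$ exactly at $q_1,\dots,q_k$. \qed

\subsection{Proof of Proposition \ref{sharp}}
Here constants may depend on $u$, and $o(1)$ refers to $t\nearrow T$. Suppose that the conclusion fails at $q=q_j$, and let $\bar p(t)=(\bar\xi(t),\bar\mu(t))$ be the given parameters of this bubble. The other bubbles tend to zero near $q$. So there are a fixed half-ball $B$ centred at $q$ and $\eta>0$ such that
$$-C\le u-U_{\bar p}\le-\eta\qquad\text{in }B,\text{ for $t$ close to }T.$$

On the half-ball $B$ we have $\bar\mu\,u(\bar\xi+\bar\mu y,t)=U_{(0,1)}(y)+O(\bar\mu)$. The implicit function theorem gives a solution $p=\bar p+O(\bar\mu^2)$ of \eqref{orth}. It is locally unique, and hence $C^1$ in $t$. In $B$, the function $\phi=u-U_p$ is bounded and satisfies $\phi\le-\eta+C\mu^2/r^2$. For $i=1,\dots,4$, integration by parts gives $\ell_i(u_t)=\ell_i(\Delta\phi)=O(\mu^{-2})$. By \eqref{mod}, $\dot p$ is bounded.

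Let $\chi$ be a fixed radial cut-off that is supported in $B$ and equals $1$ near $q$. We use Lemma \ref{l:gauss} with $x_0=\xi(t)$ and $\rho=R^2\mu^2$, where $R\ge1$ is a constant. Since $\int\mu^2r^{-2}G\lesssim R^{-2}$, formula \eqref{green} gives
$$\int\chi u_t\zeta_4=4\pi^2\int\chi\phi G+O(R^{-1})+o(1)\le-4\pi^2\eta+O(R^{-1})+o(1).$$
Fix $R$ so large that the right side is at most $-\eta$ for $t$ close to $T$.

Now $\mu^2\zeta_4$ is a fixed, rapidly decreasing function of $y$, and it is even in $\tilde y$. Hence $J=\int\chi\phi\zeta_4$ is $O(\mu^2)$, and $\|\partial_t\zeta_4\|_1=O(\mu)$. With the constant $c_R=\int Z_4\zeta_4>0$, we obtain
$$\int\chi u_t\zeta_4=c_R\dot\mu+\dot J+o(1).$$
So $\frac d{dt}(c_R\mu+J)\le-\eta/2$ near $T$. Integrating from $t$ to $T$ gives $c_R\mu+O(\mu^2)\ge\eta(T-t)/2$. This contradicts $\mu=o(T-t)$. \qed

\end{document}
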